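\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}

\title{Sharp estimates for analytic mappings which almost preserve hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii and Nicolau characterized the analytic self-maps of the unit disk which retain a fixed proportion $c$ of the hyperbolic area of every large hyperbolic disk. We give a quantitative form of their theorem which is asymptotically sharp as $c \to 0$. The largest possible entropy is $(1+o(1))\,c^{-1}\log(1/c)$, the largest Carleson norm of the critical set is twice this quantity, and the optimal Hardy exponent of the derivative is its reciprocal. We also find an exact formula for the limiting proportion of area retained by an arbitrary self-map.
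\end{abstract}

\section{Introduction}

We equip the unit disk $\D$ with the metric $\lambda(z)|dz| = 2|dz|/(1-|z|^2)$, and write $d_h$, $A_h$ and $B_h(z,R)$ for the corresponding distance, area and disks. Let $m$ be the normalized length on $\T$ and $\omega_z$ be the harmonic measure seen from $z$. If $I$ is an arc with midpoint $\xi_I$, we put $z_I = (1-m(I))\xi_I$. For an analytic map $F: \D \to \D$, we denote the modulus of the angular derivative at $\xi \in \T$ by $|F'(\xi)|$, with the value $\infty$ when there is no finite angular derivative.

Following O.~Ivrii and A.~Nicolau \cite{IN24}, we say that $F$ {\em almost preserves hyperbolic area} (APHA) with constant $c>0$ if
\begin{equation}
\label{apha}
\mathcal A_F(z,R) := \frac{A_h(F(B_h(z,R)))}{A_h(B_h(z,R))} \ge c, \qquad z \in \D, \quad R>1.
\end{equation}
Their main theorem gives six other descriptions of this class. Three of them concern the means of $\log|F'|$ over arcs, the size of the outer factor $O_{F'}$ of $F'$, and the Carleson condition for the critical points. They also deduce that $F'$ lies in some Hardy space $H^p$. The theorem is an area analogue of the work of Garnett and Papadimitrakis \cite{GP} on almost isometries. It was followed by a description of mappings with bounded compression \cite{IN25} and by $L^p$ estimates for the M\"obius distortion \cite{BN}. These papers do not determine how the constants in the various descriptions depend on $c$, which is the question we address.

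Our starting point is an exact formula. Below, $\sigma_\alpha$ are the Aleksandrov-Clark measures of $F$, see Section \ref{sec:clark}.

\begin{theorem}
\label{area-thm}
For any analytic map $F:\D\to\D$ and any $z \in \D$, the limit $a_F(z) = \lim_{R\to\infty} \mathcal A_F(z,R)$ exists, and
$$
a_F(z) = \max \bigl\{ \omega_z(S) : S \subset \{|F'|<\infty\} \text{ is a Borel set on which } F \text{ is injective} \bigr\}.
$$
If $F(0)=0$, then $a_F(0) = \int_{\T} \max_{\xi} \sigma_\alpha(\{\xi\}) \, dm(\alpha)$.
\end{theorem}

Define the {\em entropy} of $F$ at $z$ and the mass of the critical set seen from $z$ by
$$
\chi_F(z) = \int_{\T} \log|F'| \, d\omega_z - \log\frac{1-|F(z)|^2}{1-|z|^2}, \qquad
N_F(z) = \sum_{F'(u)=0} \biggl( 1 - \Bigl| \frac{u-z}{1-\overline z u} \Bigr|^2 \biggr),
$$
where critical points are counted with multiplicity. We compare the three conformal invariants
$$
a(F) = \inf_{z\in\D} a_F(z), \qquad \chi(F) = \sup_{z\in\D} \chi_F(z), \qquad N(F) = \sup_{z\in\D} N_F(z).
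$$
For an APHA mapping, $e^{\chi(F)}$ is the best constant $K$ in the inequality $|O_{F'}(z)| \le K(1-|F(z)|^2)/(1-|z|^2)$, and $N(F)$ is the invariant Carleson norm of the critical set. Our main result is the following:

\begin{theorem}
\label{main-thm}
There are absolute constants $c_0, C>0$ with the following property. Let $0<c\le c_0$ and
$$
\Psi_\pm = \frac1c \Bigl( \log\frac1c \pm C \log\log\frac1c \Bigr).
$$
If $a(F) \ge c$, and in particular if $F$ satisfies \eqref{apha}, then:
\begin{enumerate}
\item[{\em (1)}] $\chi(F) \le \Psi_+$.
\item[{\em (2)}] For every arc $I$ with $m(I) \le 1/2$,
$$
\frac1{m(I)} \int_I \log|F'|\,dm \le \log\frac{1-|F(z_I)|}{1-|z_I|} + \Psi_+.
$$
\item[{\em (3)}] $F' \in H^p$ for $p = 1/\Psi_+$.
\item[{\em (4)}] $N(F) \le 2\Psi_+$.
\end{enumerate}
Conversely, there is a mapping satisfying \eqref{apha} with constant $c$ for which all four statements fail when $\Psi_+$ is replaced by $\Psi_-$.
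\end{theorem}

The next theorem contains the estimates in the opposite direction.

\begin{theorem}
\label{reverse-thm}
An analytic map $F : \D \to \D$ is an APHA mapping if and only if $a(F)>0$. In this case:
\begin{enumerate}
\item[{\em (1)}] $a(F) \ge e^{-\chi(F)}$, with equality for $F(z)=z^d$.
\item[{\em (2)}] $2\chi(F) - 2 \le N(F) \le 2\chi(F) + 180/a(F)$.
\item[{\em (3)}] Either $F$ is an automorphism or $a(F) \le 1/2$. The value $1/2$ is attained exactly by the Blaschke products of degree two.
\end{enumerate}
\end{theorem}

\subsection*{Remarks}

\paragraph*{1.} Theorems \ref{area-thm} and \ref{reverse-thm} add a new description to those in \cite{IN24}: $F$ is an APHA mapping if and only if there is $c>0$ such that, for each $z \in \D$, it maps some set of $\omega_z$-measure at least $c$ injectively into $\T$, with finite angular derivative.

\paragraph*{2.} The stopping time argument of \cite[Section 4]{IN24} already points to an upper bound of order $c^{-1}\log(1/c)$, with an unspecified factor, and our proof grew out of it. What is new in Theorem \ref{main-thm} is the exact leading constant, together with an example showing that neither this constant nor the logarithm can be improved. We do not determine the second-order term in $\Psi_\pm$.

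\paragraph*{3.} The lag function and the invariant $\chi(F)$ are taken from \cite{IN24}. The proof of Theorem \ref{area-thm} is related to the work of Nieminen and Saksman \cite{NS}, who recover Aleksandrov-Clark measures as boundary values of counting functions. Here only the closest pre-image is counted.

\bigskip

Section 2 collects some tools, and Theorem \ref{area-thm} is proved in Section 3. Statements (1)--(3) of Theorem \ref{main-thm} are proved in Section 4. Section 5 contains Statement (4) and Theorem \ref{reverse-thm}, and the example is constructed in Section 6. The letter $C$ and the symbols $\lesssim$, $O(\cdot)$ refer to absolute constants.

\section{Preliminary observations}

\subsection{Lag and entropy}

Put
$$
\varphi(w) = \log\frac{1-|F(w)|^2}{1-|w|^2}, \qquad D_hF(w) = \frac{(1-|w|^2)|F'(w)|}{1-|F(w)|^2}.
$$
The function $d_h(0,w) - d_h(0,F(w))$ differs from $\varphi(w)$ by less than $2$. By the Schwarz lemma, it is $2$-Lipschitz for $d_h$ and non-decreasing along radii. By the Julia-Carath\'eodory theorem \cite[Chapter 4]{shapiro}, both functions tend to $\log|F'(\xi)|$ along the radius $[0,\xi)$, whether or not this value is finite. Hence $\log|F'|$ is lower semicontinuous on $\T$, the function $\varphi$ is bounded below, and
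\begin{equation}
\label{julia}
\varphi(w) \le \log|F'(\xi)| + 2d_h(w,[0,\xi)) + 2, \qquad |\varphi(w)-\varphi(w')| \le 2d_h(w,w')+4.
\end{equation}
As in \cite[Section 5.1]{IN24}, we have $\Delta\varphi = (1-(D_hF)^2)\lambda^2$. Apply the Poisson-Jensen formula in $\{|w|<r\}$ and let $r\to1$, using Fatou's lemma and the bound $\varphi(r\xi) \le \log|F'(\xi)|+2$. This gives
\begin{equation}
\label{green}
\chi_F(z) = \frac1{2\pi} \int_{\D} G(z,w) \bigl(1-D_hF(w)^2\bigr) \, dA_h(w), \qquad G(z,w) = \log\Bigl|\frac{1-\overline zw}{w-z}\Bigr|.
\end{equation}
Thus $\chi(F)$ is also an invariant Carleson norm for the M\"obius distortion $1-D_hF$.

The {\em lag} of the geodesic ray $[z,\xi)$ is
$$
L_z(\xi) = L_z^F(\xi) = \sup_{w\in[z,\xi)} \bigl\{ d_h(z,w) - d_h(F(z),F(w)) \bigr\}.
$$
The quantities $L_z$, $\mathcal A_F$, $\chi_F$ and $N_F$ are invariant under composition with automorphisms on either side. To {\em normalize at} $z$ means to arrange in this way that $z = F(z) = 0$, in which case $L_0 = \log|F'|$. It follows that
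$$
\chi_F(z) = \int_{\T} L_z \, d\omega_z, \qquad e^{L_z(\xi)} = |F'(\xi)| \, \frac{P_{F(z)}(F(\xi))}{P_z(\xi)},
$$
where $P_z$ is the Poisson kernel and the second formula holds when $|F'(\xi)|<\infty$.

\subsection{Aleksandrov-Clark measures}
\label{sec:clark}

Suppose $F(0)=0$. For $\alpha\in\T$, the probability measure $\sigma_\alpha$ is defined by
$$
\frac{\alpha+F(z)}{\alpha-F(z)} = \int_{\T} \frac{\xi+z}{\xi-z} \, d\sigma_\alpha(\xi).
$$
We use the following facts from \cite[Chapter 9]{CMR}. The absolutely continuous part of $\sigma_\alpha$ has density $(1-|F|^2)/|\alpha-F|^2$, and the singular part is carried by $\{F=\alpha\}$. The atoms are the points with $F(\xi)=\alpha$ and $|F'(\xi)|<\infty$, and they have mass $1/|F'(\xi)|$. Finally, $m(S) = \int \sigma_\alpha(S)\,dm(\alpha)$ for every Borel set $S$. Consequently,
\begin{equation}
\label{disint}
m(S) = \int_{\T} \, \sum_{\xi\in S,\ F(\xi)=\alpha} \frac1{|F'(\xi)|} \, dm(\alpha), \qquad S \subset \{|F'|<\infty\}.
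\end{equation}
By normalizing, we also see that for every $F$, $z$ and $\alpha$,
\begin{equation}
\label{fibre}
\sum_{F(\xi)=\alpha} e^{-L_z(\xi)} \le 1.
\end{equation}

\subsection{A lower bound for the area}

The next lemma refines the counting argument of \cite[Section 3.3]{IN24}. Its first hypothesis is the bounded compression condition of \cite{IN25}.

\begin{lemma}
\label{area-lower}
For every $\rho>0$, there is $\beta>0$ with the following property. Suppose that $\diam_h F(B_h(w,\rho)) \ge 1$ for all $w\in\D$. Let $z \in \D$, $R\ge1/2$, $\ell\ge0$, and let $E\subset\T$ satisfy $\omega_z(E)\ge1/4$. If
$$
d_h(F(z),F(w)) \ge d_h(z,w)-\ell \qquad \text{for all } \xi\in E \text{ and } w\in[z,\xi)\cap B_h(z,R),
$$
then $\mathcal A_F(z,R) \ge \beta e^{-\ell}$.
\end{lemma}

\begin{proof}
By normal families, $A_h(F(B_h(w,1/4))) \ge \beta_1$ for all $w$, where $\beta_1>0$ depends only on $\rho$. Since $A_h(B_h(z,R))\le\pi e^R$, this settles the case $R\le\ell+3$.

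Otherwise, normalize at $z$. On the rays ending in $E$, choose $\gtrsim e^R$ points $w_i$ with $d_h(0,w_i)=R-1$ and mutual distances at least $1$. The disks $B_i = B_h(w_i,1/4)$ are disjoint and lie in $B_h(0,R)$. If $u\in B_i$ and $v=F(u)$, then $d_h(0,v)\ge1$ and $\log(1/|u|) \ge e^{-d_h(0,u)} \ge e^{-d_h(0,v)-\ell-2}$. By Littlewood's inequality \cite[Section 10.4]{shapiro},
$$
\sum_{F(u)=v} \log\frac1{|u|} \le \log\frac1{|v|} \lesssim e^{-d_h(0,v)}.
$$
Hence no point lies in more than $Ce^\ell$ of the sets $F(B_i)$, and their union has area $\gtrsim \beta_1e^{R-\ell}$.
\end{proof}

\section{The area formula}

In this section, we prove Theorem \ref{area-thm}. Normalize at $z$, and let $M(\alpha)$ be the mass of the largest atom of $\sigma_\alpha$, or $0$ if there are no atoms. For $v\in\D$, set
$$
q(v) = \max \bigl\{ e^{d_h(0,v)-d_h(0,u)} : F(u)=v \bigr\},
$$
with $q(v)=0$ if $v$ is omitted. By the Schwarz lemma, $q\le1$.

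\begin{lemma}
\label{closest}
For every $\alpha\in\T$, we have $\lim_{r\to1} q(r\alpha) = M(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that $F(\xi)=\alpha$ and $|F'(\xi)|<\infty$. As $t\to0^+$, the functions
$$
\zeta \mapsto t^{-1}\bigl(1-\overline\alpha F((1-t\zeta)\xi)\bigr)
$$
converge to $|F'(\xi)|\zeta$ locally uniformly in $\{\re\zeta>0\}$. By Hurwitz's theorem, they take the value $1$ at points $\zeta_t\to1/|F'(\xi)|$. Then $u_t=(1-t\zeta_t)\xi$ is a pre-image of $(1-t)\alpha$ with $(1-|u_t|)/t\to1/|F'(\xi)|$. Thus $\liminf q(r\alpha)\ge M(\alpha)$.

Conversely, suppose that $q(r_n\alpha)\to p>0$ with $r_n\to1$. Choose pre-images $u_n$ of $r_n\alpha$ with $(1-|u_n|)/(1-r_n)\to p$. We may assume that $u_n\to\xi\in\T$. By Julia's lemma, $F(\xi)=\alpha$ and $|F'(\xi)|\le1/p$. Hence $p\le M(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area-thm}]
The point $v=\tanh(s/2)\alpha$ lies in $F(B_h(0,R))$ if and only if $e^{s-R}<q(v)$. In these coordinates, $dA_h=2\pi\sinh s\,ds\,dm(\alpha)$. Substitute $x=e^{s-R}$ and recall that $A_h(B_h(0,R))\sim\pi e^R$. Lemma \ref{closest} and dominated convergence give
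$$
\lim_{R\to\infty}\mathcal A_F(0,R) = \int_{\T}\int_0^1 \mathbf 1_{\{x<M(\alpha)\}}\,dx\,dm(\alpha) = \int_{\T} M\,dm.
$$
If $F$ is injective on $S\subset\{|F'|<\infty\}$, then $m(S)\le\int M\,dm$ by \eqref{disint}. On the other hand, $F$ has finite fibres on the Borel set $\{\xi : |F'(\xi)|<\infty,\ M(F(\xi))=1/|F'(\xi)|\}$. The Lusin-Novikov theorem \cite[Theorem 18.10]{kechris} provides a Borel subset $S$ which meets each non-empty fibre exactly once. For this set, $m(S)=\int M\,dm$.
\end{proof}

For any $T>0$, we have $M(\alpha) \le \sigma_\alpha(\{|F'|\le e^T\})+e^{-T}$. Integrating in $\alpha$, we obtain
\begin{equation}
\label{abundance}
\omega_z(\{L_z\le T\}) \ge a_F(z)-e^{-T}, \qquad z\in\D.
\end{equation}

\section{Entropy estimates}

\subsection{Sawtooth domains}

Let $E\subset\T$ be closed and non-empty, and let $0<\theta\le1/2$. With distances measured along the circle, define the Jordan domain
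$$
\Omega = \{0\}\cup\bigl\{ r\xi : \xi \in \T,\ r>0,\ \log(1/r)>\tan\theta\cdot\dist(\xi,E) \bigr\}.
$$
Note that $\partial\Omega\cap\T=E$. The following lemma combines classical facts about strongly starlike domains \cite{BK} with Zygmund's estimate for conjugate functions. We include the proof because the constants matter.

\begin{lemma}
\label{sawtooth}
We have $\omega(0,E,\Omega) \ge m(E)\,(m(E)/2)^{2\theta}$.
\end{lemma}

\begin{proof}
Let $\Phi:\D\to\Omega$ be conformal with $\Phi(0)=0$, and set $g(u)=u\Phi'(u)/\Phi(u)$. If $|\arg\zeta|\le\pi/2-\theta$ and $t>0$, then $e^{-t\zeta}\Omega\subset\Omega$. By the Schwarz lemma, $|\Phi^{-1}(e^{-t\zeta}\Phi(u))|\le|u|$. Differentiating at $t=0$ shows that $\re(\zeta/g)\ge0$, and hence $|\arg g|\le\theta$.

Therefore $|g|^{1/\theta}\le\re (g^{1/\theta})/\cos1$. Since $g(0)=1$ and $|\Phi'|\le|g|$, the circular means of $|\Phi'|^{1/\theta}$ are at most $1/\cos1<2$. In particular, $\Phi$ is absolutely continuous on $\T$, and H\"older's inequality gives
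$$
m(E) \le \int_{\Phi^{-1}(E)}|\Phi'|\,dm \le 2^\theta\,\omega(0,E,\Omega)^{1-\theta}.
$$
The lemma follows since $\theta/(1-\theta)\le2\theta$.
\end{proof}

\subsection{The bound for the entropy}

\begin{lemma}
\label{key}
Let $T,b>0$ and $0<\theta\le1/2$. If $\omega_z(\{L_z\le T\})\ge b$ for every $z\in\D$, then
$$
\chi(F) \le \frac{T'}{b}\Bigl(\frac2b\Bigr)^{2\theta}, \qquad \text{where } T'=T+4\log(1+1/\theta)+2.
$$
\end{lemma}

\begin{proof}
For a closed disk $K\subset\D$, let $\chi_K(z)$ be the integral in \eqref{green} restricted to $K$. This function is continuous on $\overline\D$ and vanishes on $\T$, so it attains its maximum $X$ at a point of $\D$. By monotone convergence, it suffices to bound $X$. We normalize at the maximum point, moving $K$ accordingly.

Form the domain $\Omega$ over the closed set $E=\{L_0\le T\}$. Let $w\in\Omega$ with $|w|=r>0$, and let $\xi$ be a point of $E$ nearest to $w/r$. Then
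$$
\sinh\frac{d_h(w,r\xi)}2 = \frac{|w-r\xi|}{1-r^2} \le \frac{r\log(1/r)}{\theta(1-r^2)} \le \frac1{2\theta}.
$$
Thus $d_h(w,r\xi)\le2\log(1+1/\theta)$, and \eqref{julia} shows that $\varphi\le T'$ in $\Omega$.

The function $\chi_K+\varphi$ is subharmonic, because its Laplacian is $\mathbf 1_{\D\setminus K}\Delta\varphi$. Its upper limits from within $\Omega$ are at most $T'$ on $E$ and at most $T'+X$ on the rest of $\partial\Omega$. As $\varphi(0)=0$, the maximum principle gives
$$
X \le T'+X\bigl(1-\omega(0,E,\Omega)\bigr).
$$
Hence $X\le T'/\omega(0,E,\Omega)$, and Lemma \ref{sawtooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(1)]
Write $s=\log(1/c)$. By \eqref{abundance}, we may apply Lemma \ref{key} with $T=s+\log s$, $b=c(1-1/s)$ and $\theta=s^{-2}$. Since $(2/b)^{2\theta}=1+O(1/s)$, we get
$$
\chi(F) \le \frac{s+9\log s+O(1)}{c}. \qedhere
$$
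\end{proof}

\subsection{Means over arcs and Hardy spaces}

Statements (2) and (3) of Theorem \ref{main-thm} follow from Statement (1) and the next two lemmas, after enlarging $C$. Note that $\varphi(z_I)$ differs from the logarithm in Statement (2) by at most $\log2$.

\begin{lemma}
\label{arcs}
If $m(I)\le1/2$, then
$$
\frac1{m(I)}\int_I\log|F'|\,dm \le \varphi(z_I)+\chi(F)+C\log(\chi(F)+2).
$$
\end{lemma}

\begin{proof}
We may assume that $\chi(F)<\infty$. By \eqref{julia}, the function
$$
f(\xi)=\log|F'(\xi)|-\varphi(z_I)+2d_h(z_I,[0,\xi))+2
$$
is non-negative on $\T$. Let $0<\eta<1/2$ and $r=1-\eta^2m(I)$, and let $J$ be the arc concentric with $I$ of length $(1+\eta)m(I)$. Fix $w\in rJ$. Since $d_h(z_I,[0,\xi))\le2\log(1+2|\xi-\xi_I|/m(I))$, this term has integral $O(1)$ with respect to $\omega_w$. By the second estimate in \eqref{julia},
$$
\int f\,d\omega_w \le \chi_F(w)+\varphi(w)-\varphi(z_I)+C \le \chi(F)+4\log(1/\eta)+C.
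$$
For $\xi\in I$, we have $\omega_{r\xi}(J)\ge1-C\eta$. Integrating over $w \in rJ$ and using the symmetry of the Poisson kernel, we obtain
$$
(1-C\eta)\int_I f\,dm \le (1+\eta)\,m(I)\bigl(\chi(F)+4\log(1/\eta)+C\bigr).
$$
Now take $\eta$ to be a small absolute multiple of $1/(\chi(F)+2)$.
\end{proof}

The following is the usual rising sun proof of the John-Nirenberg inequality.

\begin{lemma}
\label{hardy}
Suppose that $\Psi>0$ and that the mean of $\log|F'|$ over $I$ is at most $\varphi(z_I)+\Psi$ whenever $m(I)\le1/2$. Then $F'\in H^p$ for all $p<1/(\Psi+C)$.
\end{lemma}

\begin{proof}
For large $t$, the open set $U_t=\{\log|F'|>t\}$ has measure at most $1/2$. If $I$ is a component of $U_t$, then \eqref{julia} at an endpoint of $I$ gives $\varphi(z_I)\le t+C$. Summing over the components, we find that
$$
Y(t):=\int_{U_t}(\log|F'|-t)\,dm \le (\Psi+C)\,m(U_t) = -(\Psi+C)\,Y'(t)
$$
for almost all large $t$. Hence $m(U_{t+1})\le Y(t)\le C_Fe^{-t/(\Psi+C)}$, so that $|F'|\in L^p(\T)$. Finally, $|F'(r\xi)|\le e^{\varphi(r\xi)}\le e^2|F'(\xi)|$.
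\end{proof}

\section{Carleson norm of the critical set}

In this section, we prove Theorem \ref{reverse-thm}. Together with Theorem \ref{main-thm}(1), its second statement gives Theorem \ref{main-thm}(4).

An APHA mapping clearly has $a(F)>0$. Conversely, if $a(F)>0$, then $\chi(F)<\infty$ by Theorem \ref{main-thm}(1). By Chebyshev's inequality, $\omega_z(\{L_z\le2\chi(F)+1\})\ge1/2$ for every $z$. Lemma \ref{area-lower}, with $\rho=2\chi(F)+3$, then shows that $F$ is an APHA mapping.

From now on, $F$ is an APHA mapping. We use the fact that $F'=BO_{F'}$, where $B$ is a Blaschke product and $\log|O_{F'}|$ is the Poisson integral of $\log|F'|$, see \cite[Theorem 1.1 and Section 5.3]{IN24}.

\begin{proof}[Proof of Theorem \ref{reverse-thm}(1)]
Normalize at $z$. If $|F'(\xi)|<\infty$, then $|F'(\xi)|\ge1/M(F(\xi))$. Since $F$ is inner, it preserves $m$ by L\"owner's lemma. Jensen's inequality gives
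$$
\chi_F(0) \ge \int_{\T}\log\frac1{M}\,dm \ge \log\frac1{a_F(0)}.
$$
For $F(z)=z^d$, we have $\chi_F=\log d-\varphi$, so $\chi(F)=\log d$, while $a_F(0)=1/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse-thm}(2)]
Normalize at $z$ and average the identity
$$
\log|F'(w)|=\log|O_{F'}(w)|-\sum_{F'(u)=0}G(w,u)
$$
with respect to $dA/\pi$, where $dA$ is Euclidean area. The average of $G(\cdot,u)$ is $(1-|u|^2)/2$, and that of $-\log(1-|w|^2)$ is $1$. Hence
\begin{equation}
\label{crit-identity}
N_F(0)=2\chi_F(0)-2+\frac2\pi\int_{\D}v\,dA, \qquad v(w)=\log\frac1{(1-|w|^2)|F'(w)|}.
\end{equation}
By the Schwarz lemma $v\ge0$, which proves the lower bound.

For the upper bound, write $\max_{|w|\le1/2}|F'(w)|=|F'(w_0)|=2^{1-s}$ with $|w_0|\le1/2$. Here $s>0$, since the maximum is at most $4/3$. Then $|F|\le2^{-s}$ on $\{|w|=1/2\}$, and by the three circles theorem, $|F(w)|\le|w|^s$ for $|w|\ge1/2$. It follows that $|F'|\ge s$ on $\T$. By Theorem \ref{area-thm}, $a(F)\le1/s$, and so $\log|F'(w_0)|\ge-1/a(F)$.

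Let $\tau$ be the involution of $\D$ which exchanges $0$ and $w_0$, so that $1/3\le|\tau'|\le3$. The sub-mean value inequality for $\log|F'\circ\tau|$ gives
$$
\frac1{9\pi}\int_\D v\,dA \le \frac1\pi\int_\D v\,|\tau'|^2\,dA \le 9-\log|F'(w_0)| \le \frac{10}{a(F)}.
$$
It remains to substitute this into \eqref{crit-identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse-thm}(3)]
If $F$ has no critical points, normalize at any point. Then $|F'(0)|=|O_{F'}(0)|=e^{\chi_F(0)}\ge1$, so $F$ is an automorphism.

Otherwise, normalize at a critical point. Then $\int\overline\xi\,d\sigma_\alpha=\overline\alpha F'(0)=0$, which forces $M(\alpha)\le1/2$. Equality holds only if $\sigma_\alpha$ consists of two equal antipodal atoms, that is, only if $F$ is a rotation of $z^2$. Conversely, every Blaschke product of degree two is equivalent to $z^2$, and $a(z^2)=1/2$.
\end{proof}

\section{An extremal example}

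In this section, we prove the last assertion of Theorem \ref{main-thm}. Fix a large integer $T$ and let
\begin{equation}
\label{parameters}
\gamma=1/T, \qquad \ell=T\log2+17\log T, \qquad 0<\varepsilon\le e^{-\ell}/T^2.
\end{equation}

\begin{theorem}
\label{example}
Put $\Theta=(1-3\gamma)(\log2)/\varepsilon$. If $T$ is large enough, there is an APHA mapping $F$ with constant $(T-10)\varepsilon$ such that $\chi(F)\ge\Theta$ and $F'\notin H^{1/\Theta}$.
\end{theorem}

To deduce the last assertion of Theorem \ref{main-thm}, let $T$ be the largest integer for which $\varepsilon=c/(T-10)$ satisfies \eqref{parameters}. Then $T\log2=\log(1/c)+O(\log\log(1/c))$ and $\Theta\ge(T-13)(\log2)/c$. If the constant $C$ in $\Psi_-$ is large, then Statements (1) and (3) fail for $\Psi_-$. Statement (2) fails by Lemma \ref{hardy}, and Statement (4) fails by Theorem \ref{reverse-thm}(2).

The map is built in generations. Each generation roughly doubles the derivative on a set $\Lambda_j$, after which a proportion $\varepsilon$ of $\Lambda_j$ is discarded. This produces entropy about $(\log2)/\varepsilon$. The discarded sets are spread so evenly that $F$ is nearly injective on the parts of $T$ consecutive ones seen from any given point. This produces an area ratio of about $T\varepsilon$.

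\subsection{The family of mappings}

We work in the upper half-plane $\Hp$ and keep the same notation for hyperbolic quantities and harmonic measure. We will choose sets $[-1,1]=\Lambda_1\supset\Lambda_2\supset\cdots$, each a finite union of non-degenerate closed intervals, and powers of two $2=\delta_0>\delta_1>\cdots$, where $\delta_j$ is smaller than the length of every component of $\Lambda_j$. Set $Z_j=\Lambda_j\cap\delta_j\Z$ and
$$
F_j(z)=z+\sum_{i=1}^j\sum_{t\in Z_i}\frac{2^i\delta_i^2}{t-z}, \qquad F=\lim_{j\to\infty}F_j.
$$
We call $2^i\delta_i^2$ the weight of the pole $t \in Z_i$. The total weight of generation $i$ is at most $2^{i+2}\delta_i$, and we require the sum of all weights to be at most $\gamma^2$. The maps $F_j$ are conjugate to finite Blaschke products, and $F$ is conjugate to an inner function. We will use the following observation finitely many times at each stage:
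\begin{quote}
$(*)$ Once $F_j$ and $\Lambda_{j+1}$ are fixed, we can make $F_i-F_j$, $i>j$, and $F-F_j$ as small as we please on a given compact subset of $\mathbb C\setminus\Lambda_{j+1}$ by requiring the later $\delta_i$ to be small.
\end{quote}

Let $f$ be $F$ or one of the $F_j$, and write its weights as $w_t$. For $z\in\Hp$, $y=\im z$ and real $x$ which is not a pole, put
$$
f'(x)=1+\sum_t\frac{w_t}{(t-x)^2}, \qquad g=\frac{\im f(z)}{y}=1+\sum_t\frac{w_t}{|t-z|^2}, \qquad k(x)=\frac{|x-z|}{y}.
$$
The formula for the lag from Section 2 becomes
\begin{equation}
\label{lag-H}
e^{L_z^f(x)}=\frac{f'(x)}{g}\,k(x)^2\Bigl(\frac{\im f(z)}{|f(x)-f(z)|}\Bigr)^2 \le \frac{f'(x)}{g}\,k(x)^2.
\end{equation}
We say that $z$ belongs to {\em layer} $n \ge 1$ if $\delta_n<y\le\delta_{n-1}$.

\begin{lemma}
\label{moment}
If $z$ belongs to layer $n$ and $j\ge n$, then
$$
\int\exp\bigl(L_z^{F_j}/16\bigr)\,d\omega_z\lesssim2^{(j-n)/16}.
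$$
\end{lemma}

\begin{proof}
Take $f=F_j$, and write $d_i=\dist(x,\delta_i\Z)$ and $k=k(x)\ge1$. A pole $t$ of generation less than $n$ lies in $\delta_{n-1}\Z$, so $|t-z|/|t-x|\le1+ky/d_{n-1}$. These poles and the constant $1$ contribute at most $gk^2(1+y/d_{n-1})^2$ to $F_j'(x)$.

The other poles lie in $\Lambda_n$. If $\dist(x,\Lambda_n)\ge|x-z|$, they satisfy $|t-z|\le2|t-x|$ and contribute at most $4g$. If not, then $g\ge2^{n-1}/(9k^2)$. This is trivial for $n=1$, and for $n\ge2$ it holds because some $t\in Z_{n-1}$ satisfies $|t-z|\le2ky+\delta_{n-1}\le3k\delta_{n-1}$. In this case, generation $i\ge n$ contributes at most
$$
2^i\delta_i^2\sum_{t\in\delta_i\Z}\frac1{(t-x)^2}\lesssim2^i(\delta_i/d_i)^2\lesssim gk^2\,2^{i-n}(\delta_i/d_i)^2.
$$
In both cases, \eqref{lag-H} gives
$$
e^{L_z^{F_j}}\lesssim k^4X, \qquad X=(1+y/d_{n-1})^2+\sum_{i=n}^j2^{i-n}(\delta_i/d_i)^2.
$$
The Poisson kernel is unimodal and bounded by $1/y$, so $\omega_z(\{d_i<s\})\lesssim s/\min(y,\delta_i)$ for all $s>0$. Hence $(y/d_{n-1})^{1/4}$ and $(\delta_i/d_i)^{1/4}$, $i\ge n$, have bounded integrals, and $\int X^{1/8}d\omega_z\lesssim2^{(j-n)/8}$. Since $\int k^{1/2}d\omega_z\lesssim1$, the lemma follows from the Cauchy-Schwarz inequality.
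\end{proof}

By Chebyshev's inequality and the choice of $\ell$, if $T$ is large and $z$ belongs to layer $n$, then
\begin{equation}
\label{tail}
\omega_z\bigl(\{L_z^{F_j}<\ell\}\bigr)\ge1-\gamma, \qquad n\le j<n+T.
\end{equation}

\subsection{Evenly spread sets}

\begin{lemma}
\label{thinning}
Let $B$ be a finite Blaschke product and $0<\varepsilon<1$. There are finite unions of arcs $E_\nu$ with $\mathbf 1_{E_\nu}\to\varepsilon$ weak-$*$ in $L^\infty(\T)$ and with the following property. If $B$ is at most $K$-to-one on a Borel set $A$, then there are Borel sets $S_\nu\subset A\cap E_\nu$ on which $B$ is injective, such that
$$
\liminf_{\nu\to\infty}\omega_z(S_\nu)\ge\varepsilon(1-\varepsilon K)\,\omega_z(A), \qquad z\in\D.
$$
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_d:[0,1)\to\T$ be the smooth branches of $B^{-1}(e^{2\pi is})$. Their images partition the circle. Divide $[0,1)$ into intervals $Y_Q$, indexed by the subsets $Q\subset\{1,\dots,d\}$, of lengths $\varepsilon^{|Q|}(1-\varepsilon)^{d-|Q|}$. Let $Q_\nu(s)$ be the subset $Q$ for which the fractional part of $\nu s$ lies in $Y_Q$, and let $A(s)=\{i:\psi_i(s)\in A\}$. Define
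$$
E_\nu=\{\psi_i(s):i\in Q_\nu(s)\}, \qquad S_\nu=\bigl\{\psi_i(s):Q_\nu(s)\cap A(s)=\{i\}\bigr\}.
$$
Then $S_\nu\subset A\cap E_\nu$ and $B$ is injective on $S_\nu$. By periodicity, the indicator of $\{Q_\nu=Q\}$ tends weak-$*$ to the length of $Y_Q$. Hence $\mathbf 1_{E_\nu}\to\varepsilon$, while the weak-$*$ limit of $\mathbf 1_{S_\nu}$ at a point $\psi_i(s)\in A$ is $\varepsilon(1-\varepsilon)^{|A(s)|-1}\ge\varepsilon(1-\varepsilon K)$.
\end{proof}

\subsection{The inductive construction}

Let $z_0=i\gamma$. Fix a subset $\mathcal N$ of $\{z\in\Hp:|z|\le2\}$ which is locally finite in $\Hp$ and comes within hyperbolic distance $\gamma$ of every point of this half-disk. Each layer contains finitely many points of $\mathcal N$. A point of $\mathcal N$ in layer $n$ is {\em active} at the stages $j=n,\dots,n+T-1$.

At stage $j$, we choose $\delta_j$ and then $\Lambda_{j+1}$, so that
\begin{equation}
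\label{survival}
\omega_{z_0}(\Lambda_{j+1})\ge\bigl(1-(1+\gamma)\varepsilon\bigr)\,\omega_{z_0}(\Lambda_j).
\end{equation}
For each active point $z$ in layer $n$, we also find a compact set $S_j(z)\subset\R\setminus\Lambda_{j+1}$, free of poles of $F_j$, such that
\begin{equation}
\label{induction}
F_j\text{ is injective on }S_j(z), \quad L_z^{F_j}<\ell\text{ on }S_j(z), \quad \omega_z(S_j(z))=(j-n+1)(1-4\gamma)\varepsilon.
\end{equation}

Write $S=S_{j-1}(z)$, with $S=\varnothing$ if $j=n$. Since $F_{j-1}'\ge1$ on $S$, the first two properties in \eqref{induction} are stable under small analytic perturbations near $S$ and $z$. By $(*)$, we can therefore choose $\delta_j$ so that $F_j$ has these two properties on $S$, for all the sets $S$ inherited from stage $j-1$.

For each active $z$, L\"owner's lemma and a change of variables give
$$
\omega_z\bigl(F_j^{-1}(F_j(S))\bigr)=\omega_{F_j(z)}(F_j(S))=\int_Se^{L_z^{F_j}}d\omega_z\le e^\ell\,T\varepsilon\le\gamma.
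$$
By \eqref{tail}, the set
$$
A=\{L_z^{F_j}<\ell\}\setminus F_j^{-1}(F_j(S))
$$
has $\omega_z(A)\ge1-2\gamma$. By \eqref{fibre}, $F_j$ is at most $e^\ell$-to-one on $A$, and $\varepsilon e^\ell\le\gamma$.

Apply Lemma \ref{thinning} to $F_j$. As there are finitely many active points, we can choose a single set $E=E_\nu$ such that $\omega_{z_0}(E\cap\Lambda_j)\le(1+\gamma)\varepsilon\,\omega_{z_0}(\Lambda_j)$ and such that, for each active $z$, the map $F_j$ is injective on a set $S'\subset A\cap E$ with $\omega_z(S')>(1-4\gamma)\varepsilon$.

Let $\Lambda_{j+1}$ be the closure of the interior of $\Lambda_j\setminus E$. Then \eqref{survival} holds and $\Lambda_{j+1}\cap E$ is finite. Shrinking $S'$, we may assume that it is a compact subset of $\R\setminus\Lambda_{j+1}$, free of poles of $F_j$, with $\omega_z(S')=(1-4\gamma)\varepsilon$. By the definition of $A$, the sets $F_j(S)$ and $F_j(S')$ are disjoint. Thus $S_j(z)=S\cup S'$ satisfies \eqref{induction}.

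At the end of stage $j$, we impose two further requirements by means of $(*)$.

\medskip

(a) Let $z\in\mathcal N$ belong to layer $j$. By Lemma \ref{moment}, some ray from $z$ has $L_z^{F_j}\le C_0$, where $C_0$ is an absolute constant. We require that $d_h(F,F_j)\le1/2$ on the closure of $B_h(z,C_0+2)$. The image of this closed disk under $F$ then has hyperbolic diameter at least $1$.

\medskip

(b) Let $z \in \mathcal N$ be active for the last time, so that $\omega_z(S_j(z))=(T-4)\varepsilon$. Cover $S_j(z)$ by finitely many small open disks centered on it, and call their union $U$. We take the disks so small that $\overline U$ avoids $\Lambda_{j+1}$, that $F_j$ is analytic and injective near $\overline U$, and that on each disk $F_j'$ is a positive constant up to a relative error of $\gamma/10$. We require that $F$ be injective on $U$ and satisfy the last condition with $\gamma/5$. Since $\im F(w)/\im w$ is the mean of $\re F'$ over $[\re w,w]$, the hyperbolic derivative of $F$ is then at least $1-\gamma$ on $U\cap\Hp$.

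Every ray from $z$ to a point of $S_j(z)$ eventually stays in $U$. Hence there is a radius $R_z$, depending only on $z$, $S_j(z)$ and $U$, such that
$$
A_h(B_h(z,R)\cap U)\ge(1-\gamma)(T-4)\varepsilon\,A_h(B_h(z,R)), \qquad R\ge R_z.
$$
Finally, we require that $d_h(F,F_j)\le1$ on $B_h(z,R_z)$.

\subsection{Proof of Theorem \ref{example}}

{\em Step 1: the area condition.} Suppose first that $|z|\ge2$. Then $\omega_z(\{|x|\ge2\})\ge1/2$ and $\omega_z(\{k>4\})<1/4$. Since $F'(x)\le2$ for $|x|\ge2$, the estimate \eqref{lag-H} shows that $L_z^F\le\log32$ on a set of $\omega_z$-measure at least $1/4$.

Together with (a), this shows that $F$ satisfies the first hypothesis of Lemma \ref{area-lower} with $\rho=C_0+6$. The resulting $\beta$ is an absolute constant, and we take $T$ so large that $\beta e^{-2}\ge1/T$. For $|z|\ge2$ and $R\ge1/2$, the lemma gives $\mathcal A_F(z,R)\ge\beta/32\ge T\varepsilon$.

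Next, let $z\in\mathcal N$. If $1/2\le R\le R_z$, then by \eqref{tail} and (b), Lemma \ref{area-lower} applies with $\ell+2$ in place of $\ell$. It gives $\mathcal A_F(z,R)\ge\beta e^{-\ell-2}\ge T\varepsilon$. If $R\ge R_z$, then the injectivity of $F$ on $U$ gives
$$
\mathcal A_F(z,R)\ge(1-\gamma)^3(T-4)\varepsilon\ge(T-7)\varepsilon.
$$

Finally, if $|z'|\le2$ and $R>1$, then $B_h(z',R)$ contains a disk $B_h(z,R-\gamma)$ with $z\in\mathcal N$. The ratio of their areas is $\sinh^2((R-\gamma)/2)/\sinh^2(R/2)\ge1-3\gamma$. Therefore $\mathcal A_F(z',R)\ge(T-10)\varepsilon$.

\medskip

{\em Step 2: the entropy.} Every point of $\Lambda_j$ is within distance $\delta_j$ of $Z_j$, so $F'\ge2^j$ on $\Lambda_j$. Moreover, $\omega_{z_0}(\Lambda_1)\ge1-\gamma$, and $g\le2$ at $z_0$ because the total weight is at most $\gamma^2$. By L\"owner's lemma, the functions $|x-z_0|/\im z_0$ and $|F(x)-F(z_0)|/\im F(z_0)$ have the same distribution with respect to $\omega_{z_0}$. Integrating the logarithm of the identity in \eqref{lag-H} and using \eqref{survival}, we obtain
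$$
\chi_F(z_0)\ge\log2\,\Bigl(\sum_{j\ge1}\omega_{z_0}(\Lambda_j)-1\Bigr)\ge\log2\,\Bigl(\frac{1-\gamma}{(1+\gamma)\varepsilon}-1\Bigr)\ge\Theta.
$$

\medskip

{\em Step 3: the Hardy exponent.} Transfer $F$ to the disk by M\"obius maps which send $z_0$ and $F(z_0)$ to the origin. The boundary derivative of the resulting map corresponds to $e^{L_{z_0}}$. Suppose that it belongs to $L^{1/\Theta}$.

By \eqref{lag-H}, $F'(x)$ is at most a constant multiple of $e^{L_{z_0}(x)}|F(x)-F(z_0)|^2$. By L\"owner's lemma, the last factor is in $L^{1/4}(\omega_{z_0})$. H\"older's inequality then gives $F'\in L^p(\omega_{z_0})$ with $1/p=\Theta+4$. However, by \eqref{survival},
$$
\int(F')^p\,d\omega_{z_0}\ge(1-\gamma)\,2^{jp}\bigl(1-(1+\gamma)\varepsilon\bigr)^{j-1}, \qquad j\ge1.
$$
The right-hand side is unbounded in $j$ whenever $1/p\le(1-\gamma)(\log2)/\varepsilon-1$, and this holds for $1/p=\Theta+4$ by \eqref{parameters}. This contradiction shows that the derivative of the transferred map is not in $H^{1/\Theta}$. \qed

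\end{document}
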